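\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\Ner}{\mathrm{Ner}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Sel}{\mathrm{Sel}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
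\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\title{Duality for $1$-motives on a curve over $\C((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the function field of a curve over $\C((t))$. Colliot-Th\'el\`ene and Harari proved duality theorems for the Tate--Shafarevich groups of $K$-tori. We extend them to all $1$-motives, with no hypothesis on the reduction. Local duality fails for abelian varieties, so the local conditions have to be enlarged. We do this in two ways, one of them self-dual, and both give perfect pairings of finite groups. The first duality also holds, prime by prime, for curves over $p$-adic and higher local fields.

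We show that the Cassels--Tate theorem in its usual form is false over every such $K$, and we compute the divisible part of the Tate--Shafarevich group of any abelian variety over $K$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth, projective, geometrically integral curve over $k=\C((t))$. Let $K$ be its function field and $\Omega$ the set of its closed points. For a complex $M$ of Galois modules over $K$, put
$$\Sha^i(M)=\Ker\Big[H^i(K,M)\to\prod_{v\in\Omega}H^i(K_v,M)\Big].$$
Write $\ov H$ for the quotient of an abelian group $H$ by its maximal divisible subgroup $\Div H$. For a $K$-torus $T$, Colliot-Th\'el\`ene and Harari \cite{CTH} obtained perfect pairings of finite groups
\begin{equation}\tag{$*$}\label{cth}
\Sha^1(T)\times\ov{\Sha^2(\widehat T)}\to\Q/\Z,\qquad
\ov{\Sha^2(T)}\times\Sha^1(\widehat T)\to\Q/\Z .
\end{equation}
Their work followed that of Harari and Szamuely \cite{HS3} on $p$-adic curves. Izquierdo \cite{Iz1} went on to treat higher local base fields and two-term complexes of tori.

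Over a number field, the duality for tori and the Cassels--Tate duality for abelian varieties are two cases of one theorem on $1$-motives \cite{HS1}. Is there such a theorem over $K$?

The obstacle is pointed out in \cite[Remarque 5.4]{CTH}: abelian varieties have no good local duality over the fields $K_v$. The closest earlier work is Izquierdo's \cite{Iz2}. He computed the kernel of the local pairing for an abelian variety $A$. He then proved a duality between $\ov{\Sha^1(A)}$ and an enlarged Tate--Shafarevich group of $A^t$, under a hypothesis on the N\'eron model: the special fibre must be connected at each place where local duality fails, or satisfy a weaker form of this condition. He also gave variants over higher local fields. The idea of enlarging the local conditions by the local kernels is his.

Let $M=[Y\to G]$ be a $1$-motive over $K$ and $M^*$ its dual. We attach two further groups to $M$.

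(i) The group $\Sha^i_\num(M)$ consists of the torsion classes in $H^i(K,M)$ which, at every $v\in\Omega$, are orthogonal to $H^{1-i}(K_v,M^*)$ for the local pairing with values in $\Br K_v$.

(ii) The group $\Sha^1_\Ner(M)$ consists of the classes in $H^1(K,M)$ which, at every $v\in\Omega$, come from $H^1(\cO_v,\cG_v^0)$. Here $\cG^0_v$ is the identity component of the N\'eron model of $G$ over $\cO_v$.

One has $\Sha^1(M)\subset\Sha^1_\Ner(M)\subset\Sha^1_\num(M)$. The following statement is proved in \S\S\ref{motives}--\ref{divisible}.

\begin{main}
Let $M$ be any $1$-motive over $K=\C((t))(C)$.

{\rm (a)} For $i=0,1,2$ there is a perfect pairing of finite groups
$$\ov{\Sha^i(M)}\times\ov{\Sha^{2-i}_\num(M^*)}\to\Q/\Z .$$

{\rm (b)} There is a perfect pairing of finite groups
$$\ov{\Sha^1_\Ner(M)}\times\ov{\Sha^1_\Ner(M^*)}\to\Q/\Z .$$

{\rm (c)} If $M=A$ is an abelian variety, then $\Sha^1(A)$ is the direct sum of a finite group and $(\Q/\Z)^{s-r}$. Here $r$ is the rank of $A(K)$ modulo the $k$-points of the $K/k$-trace, and
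$$s=\dim H^1(C_{\bar k},\eta_*V_\ell A)^{\Gal(\bar k/k)},$$
where $\eta$ is the inclusion of the generic point and $\ell$ is any prime.
\end{main}

For $M=T$ and $i=1,2$, statement (a) is \eqref{cth}. For $M=A$ and $i=1$, it removes the hypothesis of \cite{Iz2}. Note that the groups in (a) and (b) are finite, and not only finite prime by prime. We prove the duality (a), in all degrees, for curves over higher local fields (Theorem \ref{general}); over a $p$-adic field this includes the $p$-primary part.

One would like to have $\Sha^1$ on both sides of (a). This is possible when $M$ has no abelian part (Corollary \ref{honest}), but not in general. \emph{For every curve $C$ there is an abelian variety over $K$ whose Cassels--Tate pairing is degenerate modulo divisible subgroups.} No other pairing can be used instead: \emph{for suitable $C$, there is an abelian variety with $\ov{\Sha^1(A)}=0$ and $\ov{\Sha^1(A^t)}\ne0$} (\S\ref{examples}).

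As a consequence of (a), \emph{the Brauer--Manin obstruction is the only one for torsors under a semi-abelian variety $G$ with $\Sha^1(G)$ finite} (Proposition \ref{BM}). In contrast with the case of tori, locally constant Brauer classes do not suffice.

The pairing is given by the cochain formula of Tate and Flach \cite{Fl}. As in \cite{HS3} and \cite{CTH}, we work on an open subset of $C$ and then shrink it. The difficulty is that our local conditions differ from the unramified ones at infinitely many places; it is dealt with in \S\ref{selmer}. Finiteness comes from a Betti lattice, and (c) from the local invariant cycle theorem.

For the other base fields of \S\ref{fields}, apart from $\C((t_0))\cdots((t_d))$, we only prove that each primary component of the groups in duality is finite. Valuations of $K$ that are nontrivial on $k$ are not considered.

\medskip

{\bf Notation}

For an abelian group $H$, we write $H\{\ell\}$ for its $\ell$-primary torsion. An $\ell$-primary group is \emph{of cofinite type} if its $\ell$-torsion is finite. It is then the sum of a finite group and a group $(\Q_\ell/\Z_\ell)^c$, and it satisfies the descending chain condition. For $v\in\Omega$, let $\cO_v$ be the completed local ring and $\kappa_v$ its residue field. Let $\Gamma_v$ be the absolute Galois group of $K_v$ and $I_v$ its inertia subgroup. The letters $U,U_0,U_1,\dots$ denote nonempty \emph{affine} open subsets of $C$. Cohomology is \'etale or continuous, and $H^r_c(U,-)$ is the cohomology on $C$ of the extension by zero.

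\section{The fields}\label{fields}

Until the end of \S\ref{motives}, the base field $k$ of the curve $C$ is allowed to be either of the following:
\begin{itemize}
\item $k_0((t_1))\cdots((t_d))$, with $k_0$ quasi-finite of characteristic zero and $d\ge0$;
\item $k_1((t_2))\cdots((t_d))$, with $k_1$ a $p$-adic field and $d\ge1$.
\end{itemize}
In the first case we fix a generator of the Galois group of $k_0$. The field $\C((t))$ has $d=0$. Put $n=d+2$ and $\mu=\Q/\Z(d+1)$.

The fields $\kappa_v$ have cohomological dimension $n-1$. An affine open set $U$ has cohomological dimension at most $n$, and its cohomology with finite locally constant coefficients is that of $\pi_1(U)$.

\begin{prop}\label{known}
Let $F$ be a finite \'etale commutative group scheme over $\kappa_v$, $K_v$ or $U$, and let $F^0=\Hom(F,\mu)$. Cup product gives perfect pairings of finite groups
\begin{align*}
H^r(\kappa_v,F(-1))\times H^{n-1-r}(\kappa_v,F^0)&\to H^{n-1}(\kappa_v,\mu(-1))\simeq\Q/\Z,\\
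H^r(K_v,F)\times H^{n-r}(K_v,F^0)&\to H^n(K_v,\mu)\simeq\Q/\Z,\\
H^r_c(U,F)\times H^{n+1-r}(U,F^0)&\to H_c^{n+1}(U,\mu)\simeq\Q/\Z .
\end{align*}
The isomorphism $\inv_v$ in the second line is the boundary map to $H^{n+1}_c(U,\mu)$, for any $U$ not containing $v$.
\end{prop}

See \cite[I.2.17]{Mi} and \cite[\S\S1--2]{Iz1}, and \cite[Propositions 3.3 and 5.1]{CTH} for $\C((t))$. The proofs combine Poincar\'e duality with the duality over $k$. They use only the Galois group of $k_0$, so they apply to any quasi-finite $k_0$.

\section{Local duality for $\ell$-adic modules}

Fix a prime $\ell$ and integers $i,j\ge0$ with $i+j=n$. Let $\Lambda$ be a free $\Z_\ell$-module of finite rank with a continuous action of $\pi_1(U_0)$. Put $V=\Lambda\otimes\Q_\ell$ and $W=V/\Lambda$. Put $\Lambda'=\Hom(\Lambda,\Z_\ell(d+1))$, and define $V'$ and $W'$ likewise.

By passage to the limit, the finitely generated $\Z_\ell$-module $H^i(K_v,\Lambda)$ is Pontryagin dual to $H^j(K_v,W')$. The vector spaces $H^i(K_v,V)$ and $H^j(K_v,V')$ are dual. For a subspace $L\subset H^i(K_v,V)$, let $L^\Lambda$ be its inverse image in $H^i(K_v,\Lambda)$, let $L^W$ be its image in $H^i(K_v,W)$, and let $L^\perp\subset H^j(K_v,V')$ be its orthogonal.

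Let $H^i_\nr(K_v,V)$ be the image of $H^i(\kappa_v,V^{I_v})$. The choice of a system of roots of a uniformizer splits $\Gamma_v\to\Gamma_v/I_v$. So for unramified coefficients, inflation from $\kappa_v$ to $K_v$ is injective, and there is a projector $s_v$ onto its image which is \emph{functorial in the coefficients}.

\begin{lem}\label{local}
{\rm (i)} The groups $L^\Lambda$ and $(L^\perp)^{W'}$ are exact annihilators of each other.

{\rm (ii)} If $v\in U_0$, or if $d=0$, then $H^i_\nr(K_v,V)^\perp=H^j_\nr(K_v,V')$.
\end{lem}

\begin{proof}
(i) An element $x$ kills $(L^\perp)^{W'}$ if and only if the $\Q_\ell$-subspace $x\cup L^\perp$ of $\Q_\ell$ lies in $\Z_\ell$. This means that it is zero, that is, $x\in L^\Lambda$.

(ii) The two spaces are orthogonal, since $\kappa_v$ has cohomological dimension $n-1$. In both cases the Hochschild--Serre spectral sequence gives
$$0\to H^i(\kappa_v,V^{I_v})\to H^i(K_v,V)\to H^{i-1}(\kappa_v,V_{I_v}(-1))\to0,$$
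and similarly for $V'$. The last term is dual to $H^j(\kappa_v,V'^{I_v})$. So the dimensions are complementary.
\end{proof}

\section{Artin--Verdier duality on an open set}\label{open}

Let $U\subset U_0$. We write $\partial$ for the coboundary on continuous cochains, and $z_v$ for the pullback to $\Gamma_v$ of a cochain $z$ on $\pi_1(U)$.

The complex computing $H_c^*(U,\Lambda)$ is the shifted cone of the restriction to the $\Gamma_v$, $v\notin U$. Thus a class in $H^{i+1}_c(U,\Lambda)$ is given by a pair $(z,(x_v)_{v\notin U})$, where $z$ is an $(i+1)$-cocycle on $\pi_1(U)$ and $x_v$ is an $i$-cochain on $\Gamma_v$ with $\partial x_v=z_v$. The trivial pairs are the $(\partial y,(y_v+\partial w_v))$. All these cochains have values in $\Lambda$.

Let $\beta$ be a $j$-cocycle on $\pi_1(U)$ with values in $W'$. Since $H^{n+1}(U,\mu)=0$, we may write $z\cup\beta=\partial\varepsilon$. Up to a sign, the duality of Proposition \ref{known} between $H^{i+1}_c(U,\Lambda)$ and $H^j(U,W')$ is then given by
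\begin{equation}\label{formula}
\sum_{v\notin U}\inv_v(x_v\cup\beta_v-\varepsilon_v).
\end{equation}

Suppose given subspaces $L_v\subset H^i(K_v,V)$. Put
\begin{align*}
Q(U)&=\{a\in H^i(U,W):\ a_v\in L_v^W\text{ for all }v\notin U\},\\
Q'(U)&=\{b\in H^j(U,W'):\ b_v\in (L_v^\perp)^{W'}\text{ for all }v\notin U\}.
\end{align*}
Let $a\in Q(U)$. Lift a cocycle representing $a$ to a cochain $\alpha$ with values in $V$. Then $\partial\alpha$ has values in $\Lambda$. For $v\notin U$ we can write
\begin{equation}\label{decomp}
\alpha_v=\lambda_v+x_v,
\end{equation}
where $\lambda_v$ is a cocycle with class in $L_v$ and $x_v$ has values in $\Lambda$. For $b=[\beta]\in Q'(U)$, define $\langle a,b\rangle_U$ by \eqref{formula} with $z=\partial\alpha$. The next statement is the analogue of the theorem of Flach \cite{Fl}.

\begin{prop}\label{flach}
This defines a pairing $Q(U)\times Q'(U)\to\Q_\ell/\Z_\ell$, whose kernels are $\Div Q(U)$ and $\Div Q'(U)$.
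\end{prop}

\begin{proof}
Let $\Theta$ be the quotient of $H^{i+1}_c(U,\Lambda)$ by the image of $\bigoplus_{v\notin U}L_v^\Lambda$. By Lemma \ref{local}(i), it is the Pontryagin dual of $Q'(U)$. It is a finitely generated $\Z_\ell$-module, so $\Theta_\tors$ is finite and dual to $\ov{Q'(U)}$. It suffices to show that $\delta(a)=(\partial\alpha,(x_v))$ induces an isomorphism $\ov{Q(U)}\to\Theta_\tors$.

A pair vanishes in $\Theta$ exactly when it has the form
\begin{equation}\label{zero}
(\partial y,(y_v+c_v)),
\end{equation}
where $y$ has values in $\Lambda$ and $c_v$ is a cocycle with class in $L_v^\Lambda$. For fixed $\alpha$, two choices of $x_v$ differ by such a $c_v$. Two choices of $\alpha$ differ by some $y+\partial\gamma$, and one may then add $y_v$ to $x_v$ and $\partial\gamma_v$ to $\lambda_v$. So $\delta$ is a well-defined homomorphism. Its image is torsion because $Q(U)$ is.

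Suppose that $\ell^m(z,(x_v))$ has the form \eqref{zero}. Then $\alpha=\ell^{-m}y$ satisfies $\partial\alpha=z$ and $\alpha_v=-\ell^{-m}c_v+x_v$. Hence $\delta$ maps onto $\Theta_\tors$.

Suppose that $(\partial\alpha,(x_v))$ has the form \eqref{zero}. Then $\alpha-y$ is a $V$-valued cocycle lifting $a$, and its restriction to $\Gamma_v$ is $\lambda_v+c_v$. Conversely, if $a$ lifts to a cocycle with local classes in the $L_v$, we may take $x_v=0$, and $\delta(a)=0$. So $\Ker\delta$ is the image of a $\Q_\ell$-vector space. It is divisible and of finite index, hence equal to $\Div Q(U)$.
\end{proof}

\section{$\ell$-adic modules: duality for Selmer groups}\label{selmer}

We now impose a condition $L_v\subset H^i(K_v,V)$ at every $v\in\Omega$, and put
\begin{align*}
\Sel&=\{a\in H^i(K,W):\ a_v\in L_v^W\text{ for all }v\in\Omega\},\\
\Sel'&=\{b\in H^j(K,W'):\ b_v\in (L_v^\perp)^{W'}\text{ for all }v\in\Omega\}.
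\end{align*}

\begin{defi}
The family $(L_v)$ is \emph{admissible} if there is a subrepresentation $V_1\subset V$ such that, for all $v\in U_0$,
\begin{equation}\label{adm}
P_v\subset L_v\subset P_v+H^i_\nr(K_v,V),
\end{equation}
where $P_v$ is the image of $H^i(K_v,V_1)$ in $H^i(K_v,V)$.
\end{defi}

Assume this from now on. The space $P_v^\perp$ is the image of $H^j(K_v,V_1^\perp)$, where $V_1^\perp\subset V'$ is the annihilator of $V_1$. By Lemma \ref{local}(ii), for $v\in U_0$ we have
\begin{equation}\label{coadm}
s_v(P_v^\perp)\subset P_v^\perp\cap H^j_\nr(K_v,V')\subset L_v^\perp\subset P_v^\perp .
\end{equation}
So $L_v^\perp$ is stable under $s_v$. The same holds for $L_v$, since $(1-s_v)L_v\subset P_v$. The family $(L_v^\perp)$ need not be admissible.

\begin{lem}\label{shrink}
{\rm (i)} There is $U_1\subset U_0$ such that, for all $U\subset U_1$, restriction to $K$ maps $Q(U)$ into $\Sel$ and $Q'(U)$ into $\Sel'$.

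{\rm (ii)} The group $\ov{\Sel}$ is finite.
\end{lem}

\begin{proof}
Write $H^i(K,V_1)=\varinjlim_UH^i(U,V_1)$. For $F=V_1$ or $W$ there is a localization sequence
$$H^i(U_0,F)\to H^i(K,F)\to R(F)\to H^{i+1}(U_0,F),$$
where $R(F)=\bigoplus_{v\in U_0}H^{i-1}(\kappa_v,F(-1))$. Let $\Sigma\subset H^i(K,W)$ be the group of classes whose residue lies in the image of $R(V_1)$. Let $\Sigma_1\subset\Sigma$ be the image of $H^i(K,V_1)$. By \eqref{adm}:
\begin{itemize}
\item $\Sigma$ contains $\Sel$ and the image of every $Q(U)$;
\item the elements of $\Sigma_1$ satisfy the local condition at every $v\in U_0$.
\end{itemize}

We claim that $\Sigma/\Sigma_1$ is of cofinite type. Its quotient by the image of $H^i(U_0,W)$ is a torsion subquotient of the cokernel of $H^i(K,V_1)\to R(V_1)$. This cokernel has finite dimension over $\Q_\ell$, since it embeds in $H^{i+1}(U_0,V_1)$. A torsion $\Z_\ell$-subquotient of $\Q_\ell^c$ is of cofinite type, and so is $H^i(U_0,W)$. The claim follows.

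(i) By the descending chain condition in $\Sigma/\Sigma_1$, there is a finite set $S\subset U_0$ such that an element of $\Sigma$ satisfying the local conditions on $S$ satisfies them on all of $U_0$. Hence $Q(U)$ maps into $\Sel$ for every $U\subset U_0\setminus S$.

Apply this result to $V'$ and to the admissible family equal to $P_v^\perp$ on $U_0$ and to $L_v^\perp$ elsewhere. By the last inclusion in \eqref{coadm}, for $U$ small enough every $b\in Q'(U)$ has $b_v\in(P_v^\perp)^{W'}$ for all $v\in U$. For these $v$ we also have $b_v=s_v(b_v)$. The other inclusions in \eqref{coadm} then give $b_v\in(L_v^\perp)^{W'}$.

(ii) The classes in $H^i(K,V_1)$ which vanish at all $v\notin U_0$ form a subspace of finite codimension. Its image $\Sigma_2$ is a divisible subgroup of $\Sel$, and $\Sigma_1/\Sigma_2$ is of cofinite type. So $\Sel/\Sigma_2$ is of cofinite type, and $\ov{\Sel}$ is finite.
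\end{proof}

\begin{theo}\label{seldual}
For an admissible family, formula \eqref{formula} defines a perfect pairing of finite groups
$$\ov{\Sel}\times\ov{\Sel'}\to\Q_\ell/\Z_\ell .$$
\end{theo}

\begin{proof}
Let $U_2\subset U\subset U_1$. By the lemma, restriction maps $Q(U)$ to $Q(U_2)$ and $Q'(U)$ to $Q'(U_2)$. The direct limits of these systems are $\Sel$ and $\Sel'$.

We check that $\langle a,b\rangle_{U_2}=\langle a,b\rangle_U$ for $a\in Q(U)$ and $b\in Q'(U)$. Use the same cochains $\alpha,\beta,\varepsilon$ on both sides, and let $v\in U\setminus U_2$. Then $a_v\in L_v^W$ and $a_v=s_v(a_v)$. As $L_v$ is stable under $s_v$, the class $a_v$ is the image of an unramified element of $L_v$. So the decomposition \eqref{decomp} can be made on $\Gamma_v/I_v$. The class of $x_v\cup\beta_v-\varepsilon_v$ then comes from $H^n(\kappa_v,\mu)=0$, and $v$ contributes nothing.

We thus get a pairing on $\Sel\times\Sel'$. Let $a$ lie in its left kernel, and lift $a$ to some $Q(U)$ with $U\subset U_1$. The lift is orthogonal to $Q'(U)$, so it lies in $\Div Q(U)$ by Proposition \ref{flach}. Hence $a\in\Div\Sel$. The same argument applies on the right. Conversely, a divisible group pairs trivially with a torsion group. The induced pairing on $\ov{\Sel}\times\ov{\Sel'}$ is therefore nondegenerate on both sides, and $\ov{\Sel}$ is finite.
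\end{proof}

\section{$1$-motives: dualities for Tate--Shafarevich groups}\label{motives}

\subsection{The Kummer conditions}

Let $M=[Y\to G]$ be a $1$-motive over $K$, with $Y$ in degree $-1$. The group $G$ is an extension of an abelian variety $A$ by a torus $T$. Choose $U_0$ over which $M$ extends to a $1$-motive, and take for $\Lambda$ the Tate module $T_\ell M$. The rational Tate modules of $T$ and $G$ give a filtration $V_T\subset V_G\subset V$ with $V_G/V_T=V_A$. The Weil pairing identifies $\Lambda'$ with $(T_\ell M^*)(d)$, and the filtrations for $M$ and $M^*$ are orthogonal to each other \cite[10.2]{D1}.

For $F=K$ or $K_v$, the group $H^r(F,M)$ is torsion when $r\ge1$. There are Kummer sequences
\begin{gather}
0\to H^{i-1}(F,M)\otimes\Q_\ell/\Z_\ell\to H^i(F,W)\to H^i(F,M)\{\ell\}\to0,\label{kum1}\\
0\to\varprojlim H^{i-1}(K_v,M)/\ell^m\to H^i(K_v,\Lambda)\to T_\ell H^i(K_v,M)\to0.\label{kum2}
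\end{gather}
Let $L_v(M)\subset H^i(K_v,V)$ be the span of the image of $H^{i-1}(K_v,M)$. Then $L_v(M)^W$ is the left term of \eqref{kum1} for $F=K_v$. Also $L_v(M)^\Lambda$ is the left term of \eqref{kum2}, because the right term has no torsion.

\begin{lem}\label{kumadm}
For every $i$, the family $(L_v(M))$ is admissible.
\end{lem}

\begin{proof}
For $i\ge2$ we have $L_v(M)=0$, and we take $V_1=0$. For $i=0$, let $Y_0=\Ker[Y\to G]$ and $V_1=Y_0\otimes\Q_\ell$. Then $L_v(M)=H^0(K_v,V_1)$.

For $i=1$, take $V_1=V_T$. Since $H^1(K_v,T)$ has finite exponent, \eqref{kum2} shows that $T(K_v)$ spans $H^1(K_v,V_T)$. So $P_v\subset L_v(M)$ for all $v\in\Omega$. Since $H^1(K_v,Y)$ is finite, $L_v(M)$ is spanned by $G(K_v)$. Let $v\in U_0$. Then $A(K_v)=A(\cO_v)$, and $H^1(\cO_v,T)$ has finite exponent. So $G(K_v)/(T(K_v)+G(\cO_v))$ has finite exponent. The Kummer classes of $G(\cO_v)$ are unramified, which gives \eqref{adm}.
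\end{proof}

Let $\widetilde M$ be the direct sum of the modules $W'$ over all $\ell$. Let $\mathrm S^j(\widetilde M)\subset H^j(K,\widetilde M)$ be the group of classes that are orthogonal, at every $v$, to the Kummer classes of $H^{i-1}(K_v,M)$.

\begin{theo}\label{general}
Let $k$ be as in \S\ref{fields}, let $M$ be a $1$-motive over $K$, and let $0\le i\le d+2$. There is a pairing of torsion groups
$$\ov{\Sha^i(M)}\times\ov{\mathrm S^{d+2-i}(\widetilde M)}\to\Q/\Z$$
whose $\ell$-primary part is, for every $\ell$, a perfect pairing of finite groups.
\end{theo}

\begin{proof}
First, $\Sha^0(M)$ is torsion. Indeed, let $K'/K$ be a finite extension splitting $Y$. Then $H^0(K',M)=\mathrm{Coker}[Y\to G(K')]$ injects into its analogue over any completion of $K'$. So $[K':K]$ kills $\Sha^0(M)$.

Apply Theorem \ref{seldual} to $(L_v(M))$. By \eqref{kum1}, $\Sel$ maps onto $\Sha^i(M)\{\ell\}$ with divisible kernel, so $\ov{\Sel}=\ov{\Sha^i(M)}\{\ell\}$. By Lemma \ref{local}(i), $\Sel'=\mathrm S^j(\widetilde M)\{\ell\}$.
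\end{proof}

\subsection{The N\'eron conditions}

Now let $d=0$, and take $i=j=1$ to begin with. Consider the square
$$\begin{CD}
H^1(K_v,V_G)@>{\iota}>>H^1(K_v,V)\\
@V{p}VV @VV{q}V\\
H^1(K_v,V_A)@>{\iota_A}>>H^1(K_v,V/V_T).
\end{CD}$$
The sequence $0\to V_G\to V\oplus V_A\to V/V_T\to0$ is exact, so the upper left corner maps onto the fibre product. We may therefore define
$$N_v(M)=\iota\big(p^{-1}H^1_\nr(K_v,V_A)\big)=q^{-1}\big(\iota_AH^1_\nr(K_v,V_A)\big).$$

We use the N\'eron model, locally of finite type, of a semi-abelian variety \cite[10.2]{BLR}. The residue characteristic is zero, so multiplication by any positive integer on $\cG_v^0$ is \'etale and surjective. Hence $\cG^0_v(\cO_v^\nr)$ is divisible. The quotient $\Phi_v=G(K_v^\nr)/\cG^0_v(\cO_v^\nr)$ is finitely generated, and it is finite for an abelian variety.

\begin{lem}\label{neron}
{\rm (i)} $N_v(M)^\perp=N_v(M^*)$.

{\rm (ii)} $L_v(M)\subset N_v(M)$, and the family $(N_v(M))$ is admissible with $V_1=V_T$.

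{\rm (iii)} The images of $N_v(M)$ and of $H^1(\cO_v,\cG_v^0)\{\ell\}$ in $H^1(K_v,M)$ coincide.
\end{lem}

\begin{proof}
(i) The transposes of $\iota$ and $p$ are the maps $q$ and $\iota_A$ attached to $M^*$. By Lemma \ref{local}(ii), the orthogonal of the first expression for $N_v(M)$ is the second expression for $N_v(M^*)$.

(ii) The group $A(K_v^\nr)$ has a divisible subgroup of finite index. So the Kummer classes of $A(K_v)$ vanish in $H^1(K_v^\nr,V_A)$. Since $G(K_v)$ spans $L_v(M)$, we get $P_v\subset L_v(M)\subset N_v(M)$. Let $v\in U_0$ and $x\in N_v(M)$. Then $q(x)$ is unramified, so $x-s_v(x)\in\Ker q=P_v$.

(iii) We may assume $M=G$. Put $H=\Ker[H^1(K_v,G)\to H^1(K_v^\nr,G)]$. In the exact sequence
$$H^1(\cO_v,\cG_v^0)\to H\to H^1(\kappa_v,\Phi_v)$$
the last group is finite. The first is divisible, since $\cG_v^0(\cO_v^\nr)$ is divisible and $\kappa_v$ has cohomological dimension $1$. Its image is therefore $\Div H$.

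We have $H^1(K_v^\nr,T)=0$ and $A(K_v^\nr)\otimes\Q_\ell/\Z_\ell=0$. Hence $H^1(K_v^\nr,G)\{\ell\}$ injects into $H^1(K_v^\nr,A)\{\ell\}=H^1(K_v^\nr,W_A)$, where $W_A=V_A/T_\ell A$. The kernel of $H^1(K_v^\nr,V_A)\to H^1(K_v^\nr,W_A)$ contains no line. So a subspace of $H^1(K_v,V_G)$ maps into $H$ if and only if it lies in $N_v(G)$.

Finally, every divisible subgroup of $H^1(K_v,G)\{\ell\}$ is the image of a subspace. Indeed it lies in the image of $H^1(K_v,V_G)$, which has finite index. Its inverse image is a $\Z_\ell$-submodule, hence the sum of a subspace and a finitely generated module. Thus $N_v(G)$ maps onto $(\Div H)\{\ell\}$.
\end{proof}

Return to any $i+j=2$. In $H^j(K_v,W')$, the subgroup $H^{j-1}(K_v,M^*)\otimes\Q_\ell/\Z_\ell$ is orthogonal to $H^{1-j}(K_v,M)$. For $j=2$ this subgroup is zero. For $j=0$ it is divisible, while $H^1(K_v,M)$ is torsion. For $j=1$ the assertion follows from (i) and (ii) of the lemma. By \eqref{kum1} for $M^*$, the Weil pairing thus induces
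$$H^{1-j}(K_v,M)\times H^j(K_v,M^*)_\tors\to\Br K_v=\Q/\Z .$$
This is the local pairing meant in the definition of $\Sha^j_\num(M^*)$.

\begin{theo}\label{quasifinite}
Let $k$ be quasi-finite of characteristic zero. For every $\ell$ and $i=0,1,2$, there are perfect pairings of finite groups
\begin{align*}
\ov{\Sha^i(M)}\{\ell\}\times\ov{\Sha_\num^{2-i}(M^*)}\{\ell\}&\to\Q/\Z,\\
\ov{\Sha^1_\Ner(M)}\{\ell\}\times\ov{\Sha_\Ner^1(M^*)}\{\ell\}&\to\Q/\Z .
\end{align*}
\end{theo}

\begin{proof}
The group $\mathrm S^j(\widetilde M)$ maps onto $\Sha^j_\num(M^*)$ with divisible kernel. So the first pairing is that of Theorem \ref{general}. By Lemma \ref{neron}(ii) and (iii), the Selmer group of $(N_v(M))$ maps onto $\Sha^1_\Ner(M)\{\ell\}$ with divisible kernel, and likewise for $M^*$. The second pairing comes from Theorem \ref{seldual} and Lemma \ref{neron}(i).
\end{proof}

The inclusions $L_v(M)\subset N_v(M)\subset L_v(M^*)^\perp$ give $\Sha^1\subset\Sha^1_\Ner\subset\Sha^1_\num$. Restricting the first pairing gives the \emph{Cassels--Tate pairing} on $\Sha^1(M)\times\Sha^1(M^*)$. By the theorem, its right kernel is
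\begin{equation}\label{kernel}
\Sha^1(M^*)\cap\Div\Sha^1_\num(M^*).
\end{equation}

\begin{cor}\label{honest}
Suppose that $M=[Y\to T]$ has no abelian part, or that $k$ is pseudo-finite. Then $\Sha^1(M)=\Sha^1_\num(M)$, and the Cassels--Tate pairing on $\ov{\Sha^1(M)}\times\ov{\Sha^1(M^*)}$ is nondegenerate.
\end{cor}

\begin{proof}
In both cases every torsor under the special fibre of $\cG_v^0$ has a $\kappa_v$-point, so $H^1(\cO_v,\cG_v^0)=0$. Lemma \ref{neron} gives $L_v(M)=N_v(M)$, and the same for $M^*$. Hence $L_v(M)=L_v(M^*)^\perp$.
\end{proof}

For $M=T$ we have $M^*=\widehat T[1]$. Local duality for tori \cite[Lemme 3.1 and Proposition 3.4]{CTH} gives $\Sha^j_\num(M^*)=\Sha^{j+1}(\widehat T)$ for $j=0,1$, and we recover \eqref{cth}.

\section{Finiteness}\label{finiteness}

In this section $k=\C((t_0))\cdots((t_d))$. We show that the groups in duality above vanish for almost all $\ell$.

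\begin{lem}\label{points}
Let $F$ be a field of iterated Laurent series over $\C$, and $H$ a connected commutative algebraic group over $F$. Then $\ov{H(F)}$ is finitely generated.
\end{lem}

\begin{proof}
Use induction on the number of variables; for $F=\C$ the group $H(F)$ is divisible. Dividing by the unipotent part, we may assume that $H$ is semi-abelian. Let $\mathcal H^0$ be its connected N\'eron model over the discrete valuation ring $\cO$ of $F$. Then $H(F)/\mathcal H^0(\cO)$ is finitely generated. The group $\mathcal H^0(\cO)$ maps onto the rational points of the special fibre, with divisible kernel. The induction hypothesis applies to the special fibre.
\end{proof}

\begin{lem}\label{betti}
Suppose that $C\setminus U_0$ has at least three geometric points, and let $S\subset\Omega$ be finite. There exist:

{\rm (i)} homomorphisms of discrete groups $\Pi_v\to\Pi$, for $v\in S$, with profinite completions $\Gamma_v\to\pi_1(U_0)$, each of these groups being an extension of $\Z^{d+1}$ by a free group of finite rank;

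{\rm (ii)} a $\Pi$-lattice $\Lambda_\Z$ with $\Lambda_\Z\otimes\Z_\ell=T_\ell M$ for all $\ell$;

{\rm (iii)} for $v\in S$, a subspace of $H^i(\Pi_v,\Lambda_\Z\otimes\Q)$ whose tensor product with $\Q_\ell$ is $L_v(M)$ for all $\ell$, and likewise for $N_v(M)$ when $d=0$ and $i=1$.
\end{lem}

Groups as in (i) have finite classifying spaces and are good in the sense of \cite[I, \S2.6]{Se}. So they have the same cohomology as their completions, with coefficients in $T_\ell M$, $V$ or $W$. This gives a meaning to (iii).

\begin{proof}
\emph{An auxiliary $1$-motive.} The group $G(K_v)$ has an open divisible subgroup, and the points over the henselization $K_v^h$ are dense in it. By Lemma \ref{points}, $\ov{G(K_v)}$ is generated by finitely many points of $G(K_v^h)$. These points, for $v\in S$, and their conjugates form a finite Galois-stable subset of $G(\bar K)$. Let $Y_1$ be the permutation lattice on this set, and let $M_1=[Y\oplus Y_1\to G]$. There is an exact sequence
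$$0\to T_\ell M\to T_\ell M_1\to Y_1\otimes\Z_\ell\to0 .$$
Up to sign, its boundary map sends $y\in H^0(K_v,Y_1)$ to the Kummer class of the image of $y$ in $G(K_v)$. So for $i=1$ and $v\in S$, the space $L_v(M)$ is spanned by the image of this boundary map. Choose $U\subset U_0\setminus S$ over which $M_1$ extends.

\emph{Spreading out.} The data $U\subset U_0\subset C$, and the $1$-motives on $U$ and $U_0$, descend to a finitely generated $\C$-subalgebra of $k$. Let $B$ be its spectrum, and denote the models of the curves by $\cU\subset\cU_0\subset\mathcal C$. We may assume that $B$ is smooth, that $\mathcal C$ is smooth and projective over $B$, and that the complements of $\cU$ and $\cU_0$ are finite \'etale over $B$. Choose a smooth compactification $B^c$ with strict normal crossings boundary.

The valuation ring of rank $d+1$ of $k$ is henselian with residue field $\C$. By the valuative criterion, $\Spec k\to B^c$ factors through the henselization of $B^c$ at a complex point. Let $z_1,\dots,z_c$ be local equations of the boundary at that point. By Abhyankar's lemma, the complement of the boundary in the henselization has fundamental group $\widehat\Z^c$. This is the completion of the fundamental group of a small punctured polydisc. The map $\Gal(\bar k/k)=\widehat\Z^{d+1}\to\widehat\Z^c$ is given by the valuations of $z_1,\dots,z_c$, hence by an integer matrix. So, for a suitable path between base points, $\Gal(\bar k/k)\to\pi_1(B)$ is the completion of a homomorphism
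$$\gamma:\Z^{d+1}\to\pi_1(B(\C)).$$

\emph{The groups.} Let $\Delta$ be the fundamental group of a fibre of $\cU(\C)\to B(\C)$. It is free and nonabelian, so $\Delta$ and $\widehat\Delta$ have trivial centre. Hence the sequence
$$1\to\Delta\to\pi_1(\cU(\C))\to\pi_1(B(\C))\to1$$
is exact. Let $\Pi(U)$ be its pullback by $\gamma$. Both extensions remain exact after completion, because $\widehat\Delta$ injects into the profinite group $\mathrm{Aut}(\widehat\Delta)$. The homotopy sequence \cite[XIII, \S4]{SGA1} identifies $\widehat\Delta$ with $\pi_1(U_{\bar k})$. Thus the completion of $\Pi(U)$ is
$$\pi_1(\cU)\times_{\pi_1(B)}\Gal(\bar k/k)=\pi_1(U).$$
The same construction for $\cU_0$ gives $\Pi$, with a map $\Pi(U)\to\Pi$.

For $v\in S$, let $\tau_v\in\Delta$ be a loop around a puncture above $v$, and let $\Pi_v$ be the normalizer of $\langle\tau_v\rangle$ in $\Pi(U)$. Up to conjugacy, the closure of $\langle\tau_v\rangle$ is $I_v$. In both $\Delta$ and $\widehat\Delta$, the inertia subgroups are self-normalizing, and those of distinct punctures are not conjugate. So $\Pi_v$ is an extension of the stabilizer of the puncture in $\Z^{d+1}$ by $\langle\tau_v\rangle$. Its completion is the normalizer of $I_v$ in $\pi_1(U)$, which is $\Gamma_v$. This proves (i).

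\emph{The lattices.} The Betti realization \cite[10.1]{D1} of a $1$-motive over $\cU$ or $\cU_0$ is a local system of lattices, functorial in the $1$-motive, whose completions are the Tate modules. This gives (ii). For (iii) with $i=1$, use the boundary map attached to $M\subset M_1$. For $i=0$, use $Y_0[1]\subset M$. For $i\ge2$ the space is zero. Finally, $N_v(M)$ is defined by the morphisms $A\leftarrow G\to M$ and by restriction to $\langle\tau_v\rangle$.
\end{proof}

\begin{theo}\label{finite}
The groups $\ov{\Sha^i(M)}$ are finite. If $d=0$, so is $\ov{\Sha^1_\Ner(M)}$.
\end{theo}

\begin{proof}
We treat the two families of local conditions together. It suffices to show that $\Sel$ is divisible for almost all $\ell$.

Let $K'/K$ be a finite Galois extension splitting $T$. By Lemma \ref{points}, applied to the Jacobian, the Picard group of the projective curve of $K'$ is finitely generated modulo a divisible subgroup. Shrink $U_0$ so that Lemma \ref{betti} applies, the normalization $U_0'$ of $U_0$ in $K'$ is \'etale over $U_0$, and $\Pic U'_0$ is divisible.

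Put $\WW=\bigoplus_\ell W$. For $S\subset\Omega$ finite, let $D_S\subset H^i(U_0,\WW)$ be the group of classes satisfying the local conditions on $S$. By Lemma \ref{betti},
$$H^i(U_0,\WW)=\Hom(H_i(\Pi,\Lambda_\Z^\vee),\Q/\Z),$$
and the condition at $v\in S$ says that a class vanishes on a certain subgroup of $H_i(\Pi_v,\Lambda_\Z^\vee)$. So $D_S$ is the group of homomorphisms from a finitely generated group to $\Q/\Z$. It is the sum of a finite group and $(\Q/\Z)^{c(S)}$ for some $c(S)$. Choose $S$ with $c=c(S)$ minimal. Then $\Div D_{S'}=\Div D_S$ for all $S'\supset S$. Therefore
\begin{equation}\label{D}
D:=\bigcap_SD_S\simeq(\Q/\Z)^c\oplus(\text{a finite group}).
\end{equation}

If $i\ne1$, every element of $\Sel$ comes from $H^i(U_0,W)$. So $\Sel$ is a quotient of $D\{\ell\}$, and we are done.

Let $i=1$ and let $\ell$ be prime to $[K':K]$. Put $W_T=V_T/T_\ell T$. Then $H^1(K,W_T)=T(K)\otimes\Q_\ell/\Z_\ell$ is divisible and maps into $\Sel$. As $\Pic U_0'$ is divisible, $H^2(U'_0,\Q_\ell/\Z_\ell(1))$ injects into $\Br K'$. By corestriction, $H^2(U_0,W_T)\to H^2(K,W_T)$ is injective.

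Let $a\in\Sel$. By \eqref{adm}, its image in $H^1(K,W/W_T)$ lies in $H^1(U_0,W/W_T)$. The boundary of this image in $H^2(U_0,W_T)$ vanishes over $K$, hence is zero. So $a=a_0+a_1$, where $a_0\in H^1(U_0,W)$ and $a_1$ comes from $H^1(K,W_T)$. Then $a_0\in D\{\ell\}$. Thus $\Sel$ is the sum of $D\{\ell\}$ and a divisible group, and \eqref{D} concludes the proof.
\end{proof}

Together with Theorem \ref{quasifinite}, this proves (a) and (b) of the theorem in the introduction.

\section{Abelian varieties: the divisible subgroup}\label{divisible}

From now on $k=\C((t))$, $\mathfrak g=\Gal(\bar k/k)$ and $i=1$. The group of points of an abelian variety over a finite extension of $k$ has a divisible subgroup of finite index. Restriction to a finite extension of $K_v$ is injective on $H^1(K_v,V_A)$. Hence, for an abelian variety $A$ over $K$,
\begin{equation}\label{potgood}
L_v(A)=0\quad\text{if $A$ has potentially good reduction at $v$.}
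\end{equation}

We recall two facts.

\emph{Invariant cycles.} Let $\cX$ be regular, projective and flat over $\C[[t]]$, with generic fibre $X$. Then
\begin{equation}\label{ict}
H^2(\cX,\Q_\ell(1))\to H^2(X_{\bar k},\Q_\ell(1))^{\mathfrak g}\quad\text{is surjective.}
\end{equation}
This is the local invariant cycle theorem \cite[3.6.1]{D2}, \cite[6.2.9]{BBD}. Those references have an algebraic base, and one reduces to them as follows. By N\'eron desingularization, $\cX$ descends to a projective flat family over a smooth $\C[t]$-algebra, smooth where $t\ne0$. The total space is regular near the special fibre of $\cX$, since $\cX$ is cut out in its completion by a regular sequence. The local fundamental group of $\{t\neq0\}$ has completion $\mathfrak g$. So \cite[6.2.9]{BBD} gives \eqref{ict}.

\emph{Relative curves.} Call a class in $H^2(Z,\mu_m)$ algebraic if it comes from $\Pic Z$. Let $Z$ be proper over a complete discrete valuation ring of residue characteristic zero, with special fibre $Z_0$ of dimension $1$. Then a class on $Z$ is algebraic as soon as its restriction to $Z_0$ is. Indeed $H^2(Z,\mu_m)=H^2(Z_0,\mu_m)$, and $\Pic Z\to\Pic Z_0$ is surjective. This argument is due to Artin and Grothendieck \cite[\S3]{Gr}.

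\medskip

Let $A_0$ be the $K/k$-trace of $A$. By the Lang--N\'eron theorem, $A(K)/A_0(k)$ is finitely generated; let $r$ be its rank. Put $\mathbf H(A)=H^1(C_{\bar k},\eta_*V_A)$. For $U\subset U_0$, this is the space of everywhere unramified classes in $H^1(U_{\bar k},V_A)$. The next result is an analogue of the formula of Ogg and Shafarevich over algebraically closed fields \cite{Ra}. The finiteness of $\Sha^1(A)$ is also discussed at the end of \cite{Iz2}.

\begin{theo}\label{corank}
The integer $s=\dim\mathbf H(A)^{\mathfrak g}$ does not depend on $\ell$, and $\Sha^1(A)$ is the direct sum of $(\Q/\Z)^{s-r}$ and a finite group.
\end{theo}

\begin{proof}
Here $\Sel=D\{\ell\}$ for every $\ell$, by \eqref{potgood}. So $\Sha^1(A)$ is the quotient of the group $D$ of \eqref{D} by $A(K)\otimes\Q/\Z\simeq(\Q/\Z)^r$. The integer $c$ in \eqref{D} is the dimension of
$$\mathcal S(A)=\{x\in H^1(U,V_A):\ x_v\in L_v(A)\text{ for all }v\in\Omega\}.$$
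By Lemma \ref{neron}(ii), these classes are unramified everywhere. It suffices to show that the restriction $\mathcal S(A)\to\mathbf H(A)^{\mathfrak g}$ is bijective.

\emph{Injectivity.} By Lang--N\'eron, the invariants of $\pi_1(U_{\bar k})$ in $V_A$ are $V_{A_0}$. So the kernel lies in $H^1(k,V_{A_0})$. By Poincar\'e reducibility, $V_{A_0}$ is a direct summand of $V_A$. Hence $H^1(k,V_{A_0})\to H^1(K_v,V_A)$ is injective. For $v\in U$ we have $L_v(A)=0$, so the kernel is zero.

\emph{Surjectivity.} The assertion passes to isogeny factors, so we may assume that $A$ is the Jacobian of a curve over $K$. Let $f:X\to C$ be a regular projective model of this curve, smooth over $U$. Let $\cX$ be a regular projective flat model of the surface $X$ over $\C[[t]]$.

We have $R^1f_*\Q_\ell(1)=\eta_*V_A$. The Leray spectral sequence identifies $\mathbf H(A)$ with $F^1/F^2$. Here $F^1\subset H^2(X_{\bar k},\Q_\ell(1))$ is the orthogonal of the components of the fibres, and $F^2$ is the line spanned by a fibre. The orthogonal in $F^1$ of an ample class on $X$ is a $\mathfrak g$-stable complement to $F^2$. So any $y\in\mathbf H(A)^{\mathfrak g}$ lifts to a $\mathfrak g$-invariant element of $F^1$. By \eqref{ict}, after scaling $y$, this element comes from some $\xi\in H^2(\cX,\Z_\ell(1))$. The class $\xi$ has degree zero on the fibres of $f$. It therefore defines a class $x\in H^1(U,T_\ell A)$ which restricts to $y$.

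Let $v\in\Omega$ and let $m$ be a power of $\ell$. Let $Z$ be the schematic closure in $\cX$ of the fibre $f^{-1}(v)$. Its special fibre is a proper curve over $\C$, on which every class is algebraic. So $\xi\bmod m$ is algebraic on $Z$, hence on $f^{-1}(v)$. Applying the same fact over $\cO_v$, we see that it is algebraic on $X\times_C\Spec\cO_v$. Its image in $\Br(X\times_C\Spec K_v)$ is thus zero.

It follows that $x_v\bmod m$ vanishes in $H^1(K_v,\Pic(X\times_C\Spec\bar K_v))$. The map from $H^1(K_v,A)$ to this group has finite kernel. Letting $m$ vary, we find that $x_v$ maps to zero in $T_\ell H^1(K_v,A)$. By \eqref{kum2}, $x_v\in L_v(A)$. So $x\in\mathcal S(A)$.
\end{proof}

\section{The reciprocity obstruction, and examples}

\subsection{Torsors under semi-abelian varieties}

For a $K$-variety $E$, an adelic point $(e_v)$ and a class $\mathcal B\in\Br E$ pair to $\sum_v\inv_v\mathcal B(e_v)$; see \cite[\S8.2]{CTH}. Put $\Br_1E=\Ker[\Br E\to\Br E_{\bar K}]$. Over number fields, the following is due to Manin for abelian varieties and to Harari and Szamuely \cite{HS2} in general.

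\begin{prop}\label{BM}
Let $E$ be a torsor under a semi-abelian variety $G$ over $K$. If $E$ has an adelic point orthogonal to $\Br_1E$, then $[E]\in\Div\Sha^1(G)$. If moreover $\Sha^1(G)$ is finite, then $E(K)\neq\emptyset$.
\end{prop}

\begin{proof}
Each primary component of $[E]$ is a multiple of $[E]$, so $E$ maps to the corresponding torsor. We may thus assume that $[E]$ is killed by a power $m$ of $\ell$. Choose an $m$-covering $\phi:E\to G$, and let $a\in\Sel$ be the corresponding lift of $[E]$. Let $b\in\Sel'$. Take $U\subset U_1$ so small that $a$, $b$ and $\phi$ extend over $U$, and that the given points $e_v$ are integral for $v\in U$. Denote the extended torsor by $\mathcal E$, and choose $\alpha,\beta,\varepsilon$ as in \S\ref{open}.

Consider $m^{-1}$ times the Kummer class of $\phi\in G(\mathcal E)$, in $H^1(\mathcal E,V)$. Its image in $H^1(\mathcal E,W)$ is the pullback of $a$. So on $\pi_1(\mathcal E)$ we can write $\alpha=\lambda+x$, where $\lambda$ is a cocycle representing this class and $x$ has values in $\Lambda$. Then $x\cup\beta-\varepsilon$ is a $2$-cocycle with values in $\mu$. It defines $\mathcal B\in\Br\mathcal E$, which vanishes on $E_{\bar K}$.

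For $v\in U$ we have $\mathcal B(e_v)\in\Br\cO_v=0$. For $v\notin U$, the class of $e_v^*\lambda$ is $m^{-1}$ times the Kummer class of $\phi(e_v)$, so it lies in $L_v(G)$. We may therefore take $x_v=e_v^*x$ in \eqref{decomp}. This gives
$$\langle a,b\rangle=\sum_v\inv_v\mathcal B(e_v)=0 .$$
As $b$ is arbitrary, $a\in\Div\Sel$ by Theorem \ref{seldual}.
\end{proof}

\subsection{Failure of the usual Cassels--Tate duality}\label{examples}

Let $C_0$ be a smooth projective complex curve of genus at least $1$, and $\Delta=\pi_1(C_0(\C))$. Take an abelian scheme over $C_0$, and let $\Lambda_0$ be the $\Delta$-lattice given by the first homology of a fibre. Put $C=C_0\times_\C k$, and let $A$ be the resulting abelian variety over $K$.

\begin{prop}\label{constant}
{\rm (i)} The group $\ov{\Sha^1(A)}$ is isomorphic to the torsion subgroup of the coinvariants $(\Lambda_0)_\Delta$.

{\rm (ii)} If $C_0$ has genus $1$ and $\Lambda_0^\Delta=0$, then $\Sha^1(A)$ is finite.

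{\rm (iii)} We have $\Sha^1(A)\subset\Div H^1(K,A)$, and the Cassels--Tate pairing on $\Sha^1(A^t)\times\Sha^1(A)$ is zero.
\end{prop}

\begin{proof}
By \eqref{potgood}, the inverse image of $\Sha^1(A)$ in $H^1(K,\WW)$ is the group of classes in $H^1(C,\WW)$ that vanish at all closed points. Since $\pi_1(C)=\widehat\Delta\times\mathfrak g$, there is an exact sequence
$$0\to H^1(C_0,\WW)\to H^1(C,\WW)\to H^1(k,\WW),$$
where the last map is evaluation at a point of $C_0(\C)$. Classes from $C_0$ vanish at every $v$, because $\Spec\kappa_v\to C_0$ extends to the strictly henselian valuation ring of $\kappa_v$. So the inverse image of $\Sha^1(A)$ is exactly $H^1(C_0,\WW)$.

Modulo its divisible part, this group is $H^2(C_0(\C),\Lambda_0)_\tors$. Poincar\'e duality gives (i). In case (ii), the local system $\Lambda_0\otimes\Q$ is self-dual, so its $H^0$ and $H^2$ vanish. Its Euler characteristic is zero, so its $H^1$ vanishes too.

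For (iii), remove a point from $C_0$. The fundamental group becomes free, so $H^1$ with coefficients in $\WW$ becomes divisible. This gives the inclusion. By \eqref{potgood} for $A^t$, we have $\Div H^1(K,A)\subset\Sha^1_\num(A)$. Now apply \eqref{kernel}.
\end{proof}

\begin{ex}
Let $C_0$ have genus $1$. Twist the elliptic curve $\C/\Z[\zeta_3]$ by a surjection $\Delta\to\mu_3$. We get an elliptic curve $A$ over $K$ with
$$\Sha^1(A)\simeq\Z[\zeta_3]/(1-\zeta_3)=\Z/3 .$$
Let $E$ be a torsor whose class generates this group. The everywhere locally constant classes in $\Br_1E$, modulo $\Br K$, embed in $\Sha^1(\Pic E_{\bar K})=\Sha^1(A)/\langle[E]\rangle=0$. So they give no obstruction, although $E(K)=\emptyset$. Thus \cite[Corollaire 8.3]{CTH} does not extend as it stands to abelian varieties. By Proposition \ref{BM}, the whole group $\Br_1E$ does give an obstruction.
\end{ex}

\begin{ex}\label{augm}
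Let $H$ be a finite quotient of $\Delta$, with augmentation ideal $I_H\subset\Z[H]$. Let $E_0$ be a complex elliptic curve, and take the abelian scheme $I_H\otimes E_0$. Then $\Lambda_0=I_H\oplus I_H$. The coinvariants of $I_H$ are $H^{\mathrm{ab}}$. The dual lattice of $I_H$ is $\Z[H]/\Z\sum_{h\in H}h$, whose coinvariants are $\Z/|H|$. Hence
$$\ov{\Sha^1(A)}\simeq(H^{\mathrm{ab}})^2,\qquad\ov{\Sha^1(A^t)}\simeq(\Z/|H|)^2 .$$
If $H$ is the alternating group of degree $5$ and $C_0$ has genus $2$, the first group is zero and the second is $(\Z/60)^2$. If $H=(\Z/m)^2$ and $C_0$ has genus $1$, there is no divisible part: $\Sha^1(A)\simeq(\Z/m)^4$ and $\Sha^1(A^t)\simeq(\Z/m^2)^2$.
\end{ex}

\begin{ex}
Now let $C$ be any curve over $k$. Let $C_0$ have genus $1$, and choose a field $K'$ that is finite over both $K$ and $K_0=k(C_0)$. Let $A$ over $K_0$ be as in Example \ref{augm}, with $H=\Z/m$ and $m>1$ prime to $[K':K_0]$. Let $A'=R_{K'/K}(A_{K'})$; it has potentially good reduction everywhere.

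By restriction, corestriction and Shapiro's lemma, $\Sha^1(A)\simeq(\Z/m)^2$ is a direct summand of $\Sha^1(A')$. By Proposition \ref{constant}(iii), it lies in $\Div H^1(K,A')$, which is contained in $\Sha^1_\num(A')$ by \eqref{potgood}. By \eqref{kernel}, it lies in the kernel of the Cassels--Tate pairing. So this pairing is degenerate on $\ov{\Sha^1(A')}$.
\end{ex}

\end{document}
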